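\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumnz}{\sideset{}{^*}\sum}

\title{An upper bound of 206 for the Ramsey number $R(4,4,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove $R(4,4,4)\le206$ and $R(3,4,4)\le73$, where the previous bounds were 229 and 77. We also give a new recursive upper bound for every diagonal three-color Ramsey number. The proofs combine a weighted double count along edges with an identity on four-vertex sets and a tensor inequality, and they can be checked by hand.
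\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{$(k_0,k_1,k_2)$-coloring} is a coloring of the edges of a complete graph with colors $0,1,2$ in which color $i$ contains no $K_{k_i}$. The Ramsey number $R(k_0,k_1,k_2)$ is the smallest order on which no such coloring exists. The Greenwood--Gleason recursion~\cite{GG}, started from $R(4,4)=18$ and $R(3,3,4)=30$~\cite{CFIM}, gives $R(3,4,4)\le77$ and $R(4,4,4)\le230$. In 2026, Boza~\cite{Boza} lowered the second bound by one with a divisibility argument. This left $55\le R(3,4,4)\le77$ and $128\le R(4,4,4)\le229$; see the survey~\cite{Survey} for the lower bounds. We reduce both upper bounds.

\begin{theorem}\label{thm:main}
Any coloring of the edges of $K_{206}$ with three colors has a monochromatic $K_4$. That is, $R(4,4,4)\le206$.
\end{theorem}

\begin{theorem}\label{thm:344}
$R(3,4,4)\le73$.
\end{theorem}

Part of the argument works for all clique sizes.

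\begin{theorem}\label{thm:general}
Let $k\ge3$, $B\ge R(k-2,k,k)-1$, $C\ge R(k-1,k-1,k)-1$ and $N=3B+6C+4$. If $K_n$ has a $(k,k,k)$-coloring and $n\ge9B+8$, then
\[
(n-9B-8)^2\le4n+9(N-n)^2.
\]
In particular, $n=R(k,k,k)-1$ satisfies $n\le\frac92(B+C)+5+\frac12\sqrt n$.
\end{theorem}

For comparison, two steps of the Greenwood--Gleason recursion give $n\le N$. Theorem~\ref{thm:general} is a three-color counterpart of Walker's bound $R(k,k)\le4R(k-2,k)+2$~\cite{Walker}.

\subsection{Proof roadmap}\label{sec:roadmap}
Our plan resembles Tatarevic's proof of $R(3,3,3,3)\le60$~\cite{Tatarevic}. There, vertices send \emph{tickets} along edges according to their color degrees, and the totals sent and received agree. What a vertex can receive is limited by the way in which the color neighborhoods of two vertices cross. It then suffices to show that every vertex \emph{falls short}, receiving less than it sends. We borrow this vocabulary.

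In~\cite{Tatarevic}, the limits come from classified neighborhoods and SAT computations. Our neighborhoods have about 68 vertices and no classification is available. We give the tickets numerical values. The sender values a ticket by its own degree in the color of the edge. The receiver values it by the sizes of the nine intersections of their color neighborhoods. In Section~\ref{sec:identity}, we show that the two totals are equal. The proof combines Goodman's count of triangles~\cite{Goodman} with a comparison of monochromatic stars and triangles inside four-vertex sets. Smaller Ramsey numbers bound the intersections, and Theorem~\ref{thm:general} follows.

For $k=4$, Theorem~\ref{thm:general} gives only $R(4,4,4)\le215$, and two more steps are needed. In Section~\ref{sec:344}, a second system of tickets proves Theorem~\ref{thm:344}. This confines the color degrees on 206 vertices to the range from 61 to 72. In Section~\ref{sec:receipts}, a tensor inequality shows that very uneven intersections are rare. The total received is then at most a sum of local terms, and every vertex sends more than its term.

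Counting identities were applied to two-color Ramsey numbers by Walker~\cite{Walker} and developed systematically by McKay and Radziszowski~\cite{MR97}. Our identities are of the same kind. The positivity behind the tensor inequality is standard: it underlies the Krein conditions for association schemes, and Balister et al.~\cite{Balister} used it for multicolor Ramsey numbers of large cliques. Lidick\'y and Pfender~\cite{LP} bounded other small Ramsey numbers by sums of squares found with a computer.

\section{Preliminaries}\label{sec:prelim}

\subsection{Colorings, groups and supports}\label{sec:supports}
We write $c(uv)$ for the color of $uv$. The \emph{groups} of a vertex $u$ are the sets $N_i(u)=\{x\ne u:c(ux)=i\}$, of sizes $d_i(u)$. The \emph{supports} of two distinct vertices $u,v$ are the nine sets $N_i(u)\cap N_j(v)$. They partition the other $n-2$ vertices. The main proofs use only the published values
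\begin{equation}\label{eq:known}
R(3,4)=9,\qquad R(4,4)=18,\qquad R(3,3,3)=17,\qquad R(3,3,4)=30.
\end{equation}
The first three are from~\cite{GG} and the last is from~\cite{CFIM}.

An \emph{arc} is an ordered pair $(u,v)$ of distinct vertices. Let $l=c(uv)$, and read colors modulo 3. We abbreviate the shifts $0,+1,-1$ by $0,+,-$, and for shifts $i,j$ we put $p_{ij}=|N_{l+i}(u)\cap N_{l+j}(v)|$. The arc has the parameters
\[
\begin{gathered}
d=d_l(u),\qquad d'=d_l(v),\qquad b=p_{00},\\
\alpha=p_{0+}-p_{0-},\qquad \alpha'=p_{+0}-p_{-0},\qquad q=p_{++}+p_{--}-p_{+-}-p_{-+}.
\end{gathered}
\]
Reversing the arc fixes $b$ and $q$ and exchanges primed with unprimed parameters. The partition into supports gives
\begin{equation}\label{eq:partition}
d=1+b+p_{0+}+p_{0-},\qquad p_{++}+p_{+-}+p_{-+}+p_{--}=n-d-d'+b.
\end{equation}

\begin{lemma}\label{lem:supports}
With $B$ and $C$ as in Theorem~\ref{thm:general}, every arc of a $(k,k,k)$-coloring of $K_n$ satisfies
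\[
\max(d,d')-1-2C\le b\le B,\qquad q\ge n-d-d'+b-4C.
\]
\end{lemma}
\begin{proof}
The support $N_l(u)\cap N_l(v)$ has no $K_{k-2}$ in color $l$, so $b\le B$. A support $N_i(u)\cap N_j(v)$ with $i\ne j$ has no $K_{k-1}$ in color $i$ or $j$, so its size is at most $C$. Now apply~\eqref{eq:partition} to the arc and its reverse.
\end{proof}

\subsection{Profiles and tickets}\label{sec:tickets}
The \emph{profile} of a vertex is its triple of color degrees. For every function $f$, counting arcs at either end gives
\begin{equation}\label{eq:count}
\sum_{(u,v)}f(d)=\sum_{(u,v)}f(d')=\sum_v\sum_{i=0}^2d_i(v)f(d_i(v)).
\end{equation}
The ticket count of~\cite{Tatarevic} is the four-color version of~\eqref{eq:count} for the indicator function of $d\ge15$.

\begin{definition}\label{def:ticket}
Fix a real number $\beta$ and put $\eta=(n-6)/3-3\beta$. Each arc $(u,v)$ carries a \emph{ticket} from $u$ to $v$. Its values to the sender and to the receiver are
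\[
T(d)=\tfrac13(d-1)(d-5)-\beta(4d-n-2+\eta),\qquad
\Pi(u,v)=(b-\beta)(q+\eta)-\tfrac12(\alpha^2+\alpha'^2).
\]
A vertex $v$ \emph{sends} $w(v)=\sum_id_i(v)T(d_i(v))$ and \emph{receives} $H(v)=\sum_{u\ne v}\Pi(u,v)$.
\end{definition}

We prove the following identity in Section~\ref{sec:identity}.

\begin{proposition}[The ticket identity]\label{prop:identity}
For every three-coloring of $K_n$ and every $\beta$, we have $\sum_vH(v)=\sum_vw(v)$.
\end{proposition}

\subsection{The reduction to profiles}\label{sec:reduction}
The amount sent by a vertex depends only on its profile. In Section~\ref{sec:receipts}, we bound the total received in terms of the profiles as well.

\begin{proposition}[The receipt bound]\label{prop:receipts}
Consider a $(4,4,4)$-coloring of $K_{206}$ with all color degrees between $61$ and $72$, and take $\beta=33/2$. Then $\sum_vH(v)\le\sum_v\overline H(v)$, where
\[
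\overline H(v)=\sum_{i=0}^2d_i(v)\Bigl(\frac{255}4-\frac23\bigl(d_i(v)-61\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:344} and the two propositions]
Suppose $K_{206}$ has a $(4,4,4)$-coloring. Up to the names of the colors, each group carries a $(3,4,4)$-coloring. By Theorem~\ref{thm:344}, all color degrees are at most 72, and hence at least $205-144=61$.

For $\beta=33/2$, we have $\eta=103/6$ and $T(d)=\frac13d^2-68d+\frac53+\frac{12595}4$. At a vertex $v$ with profile $(d_0,d_1,d_2)$, it follows that
\[
3\bigl(w(v)-\overline H(v)\bigr)=\sum_id_i(d_i^2-202d_i+9138)
=205\cdot\frac{37}9+\sum_i\Bigl(d_i-\frac{205}3\Bigr)^2\Bigl(d_i-\frac{196}3\Bigr).
\]
For the second equality, we expand the cubic around $205/3$; the linear terms cancel because $\sum_id_i=205$. The first term on the right exceeds 842. Since $d_i\ge61$, each of the other three is at least $-(22/3)^2(13/3)>-234$. Thus $\overline H(v)<w(v)$ at every vertex, which contradicts Propositions~\ref{prop:identity} and~\ref{prop:receipts}.
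\end{proof}

\section{The ticket identity and the general recursion}\label{sec:identity}

\subsection{Triangles and stars}
The next two lemmas hold for every three-coloring of $K_n$.

\begin{lemma}[Goodman's count]\label{lem:goodman}
$\displaystyle\sum_{(u,v)}(q+3b)=\sum_{(u,v)}(4d-n-2)$.
\end{lemma}
\begin{proof}
For each arc, $q+3b$ is a sum of contributions from third vertices. Over its six arcs, a triangle contributes $18$, $2$ or $-6$ when it uses one, two or three colors. This equals $8\nu-6$, where $\nu$ is the number of its vertices at which its two edges have the same color. The sum of $\nu$ over all triangles is $\sum_{u,i}\binom{d_i(u)}2=\frac12\sum_{(u,v)}(d-1)$. The number of triangles is $\frac16\sum_{(u,v)}(n-2)$, and the identity follows.
\end{proof}

\begin{lemma}[Stars against triangles]\label{lem:stars}
\[
\sum_{(u,v)}b\Bigl(q+\frac{n-6}3\Bigr)=\sum_{(u,v)}\Bigl(\alpha^2+\frac{(d-1)(d-5)}3\Bigr).
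\]
\end{lemma}
\begin{proof}
For a color $l$ and an edge $e$, let $\sigma_l(e)$ be $0$, $1$ or $-1$ when $e$ has color $l$, $l+1$ or $l-1$. The \emph{$l$-weight} of three edges is
\[
1+\sigma_l(e_1)\sigma_l(e_2)+\sigma_l(e_1)\sigma_l(e_3)+\sigma_l(e_2)\sigma_l(e_3).
\]
It vanishes if both $l+1$ and $l-1$ occur on these edges. Otherwise, it is $1,1,2$ or $4$ when $0,1,2$ or $3$ of them have a color other than $l$.

In a set of four vertices, give each three-edge star of color $l$ the $l$-weight of the remaining three edges. Do the same for each triangle of color $l$. We claim that the monochromatic stars and the monochromatic triangles of the set have equal total weight. If the set uses all three colors, every weight is zero. If it uses at most two colors and has a monochromatic star or triangle, it is of one of the following kinds.
\[
\begin{array}{lcc}
\toprule
\text{Edges of the second color}&\text{Star weights}&\text{Triangle weights}\\
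\midrule
\text{none}&1,1,1,1&1,1,1,1\\
\text{one edge}&1,1&1,1\\
\text{two adjacent edges}&2&2\\
\text{a triangle or a three-edge star}&4&4\\
\bottomrule
\end{array}
\]
This proves the claim. We now sum both totals over all four-vertex sets.

The stars of color $l$ with center $u$ are the triples in $N_l(u)$. The constant terms of their weights sum to $\binom{d_l(u)}3$. Every product term belongs to two edges inside $N_l(u)$ with a common end $v$. The values of $\sigma_l$ on the edges at $v$ inside $N_l(u)$ have sum $\alpha$, and $d-1-b$ of them are nonzero. So the stars have total weight
\[
\sum_{(u,v)}\Bigl(\frac{(d-1)(d-2)}6+\frac{\alpha^2-(d-1-b)}2\Bigr).
\]
There are $\frac16\sum_{(u,v)}b$ monochromatic triangles, each in $n-3$ sets. For an edge $uv$ of such a triangle, the products $\sigma_l(ux)\sigma_l(vx)$ over all fourth vertices $x$ sum to $q$. The edge lies in $b$ monochromatic triangles. So the triangles have total weight
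\[
\sum_{(u,v)}\Bigl(\frac{(n-3)b}6+\frac{bq}2\Bigr).
\]
Equating the totals and multiplying by two gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
By the choice of $\eta$,
\[
(b-\beta)(q+\eta)=b\Bigl(q+\frac{n-6}3\Bigr)-\beta(q+3b)-\beta\eta.
\]
We sum over all arcs and apply the two lemmas. As $\sum\alpha^2=\sum\alpha'^2$, we obtain $\sum\Pi(u,v)=\sum T(d)$. By~\eqref{eq:count}, this is the required identity.
\end{proof}

\subsection{A recursion for three colors}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\beta=B$, and put $m=n-1$ and $g=(N-n)/3$. By Lemma~\ref{lem:supports}, every color degree is at most $1+B+2C=m/3+g$. The three degrees of a vertex sum to $m$, so $g\ge0$ and each degree has the form $m/3+\eps$ with $-2g\le\eps\le g$.

Consider an arc with $d=m/3+\eps$ and $d'=m/3+\eps'$. Since $\Pi$ is symmetric, we may assume $\eps\ge\eps'$. Lemma~\ref{lem:supports} gives
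\[
0\le B-b\le g-\eps,\qquad
-q-\eta\le2g-\tfrac43+\eps+\eps'+(B-b)\le3g+\eps'.
\]
As $3g+\eps'\ge0$, we have $\Pi\le(g-\eps)(3g+\eps')$. Define $f(m/3+\eps)=3g^2-2g\eps-\eps^2$. Then
\[
\tfrac12\bigl(f(d)+f(d')\bigr)-(g-\eps)(3g+\eps')=(\eps-\eps')\bigl(2g-\tfrac12(\eps-\eps')\bigr)\ge0.
\]
Hence $\Pi\le\frac12(f(d)+f(d'))$ on every arc. By Proposition~\ref{prop:identity} and~\eqref{eq:count}, some vertex has a profile $d_i=m/3+\eps_i$ with $\sum_id_i(T(d_i)-f(d_i))\le0$.

Put $T_0=T(m/3)$, so that $T(m/3+\eps)=T_0+(\frac29m-2-4B)\eps+\frac13\eps^2$. Using $\sum_i\eps_i=0$, we find
\[
\sum_id_i\bigl(T(d_i)-f(d_i)\bigr)=m(T_0-3g^2)+\sum_i\eps_i^2\Bigl(\frac23m-2-4B+2g+\frac43\eps_i\Bigr).
\]
The bounds $\eps_i\ge-2g$ and $\eps_i\ge-m/3$ give $\frac43\eps_i\ge-2g-m/9$. So the last bracket is at least $\frac59m-2-4B$, which is positive for $m\ge9B+7$. Therefore $T_0\le3g^2$. This is the stated inequality, because $27T_0=(n-9B-8)^2-4n$ and $81g^2=9(N-n)^2$.

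It implies $n-9B-8\le2\sqrt n+3(N-n)$. The latter also holds for $n<9B+8$, since $n\le N$, and it rearranges to the last assertion.
\end{proof}

\section{Excluding $(3,4,4)$-colorings on 73 vertices}\label{sec:344}
Suppose $K_{73}$ has a $(3,4,4)$-coloring, with no triangle in color 0. For a vertex $u$, put
\[
e_u=d_0(u),\qquad i_u=17-e_u,\qquad \delta_u=d_1(u)-d_2(u).
\]
By~\eqref{eq:known}, we have $e_u\le17$ and $d_1(u),d_2(u)\le29$. Since $d_1(u)+d_2(u)=55+i_u$,
\[
0\le i_u\le3,\qquad|\delta_u|\le3-i_u.
\]
For any two vertices, a support $N_0(u)\cap N_1(v)$ has no edge of color 0, no triangle of color 1 and no $K_4$ of color 2. It therefore has at most 8 vertices, and so does $N_0(u)\cap N_2(v)$. A support $N_1(u)\cap N_2(v)$ has no monochromatic triangle, so it has at most 16 vertices.

We call an arc \emph{nonzero} if its color $l$ is 1 or 2, and write $\sum^*$ for a sum over nonzero arcs. For such an arc $(u,v)$, let
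\[
\mu=|N_0(u)\cap N_0(v)|,\qquad a=|N_0(u)\cap N_l(v)|,\qquad a'=|N_l(u)\cap N_0(v)|.
\]
Then $a,a'\le8$. Also $b\le8$, as $N_l(u)\cap N_l(v)$ has no edge of color $l$ and $R(3,4)=9$.

\subsection{Two global counts}
\begin{lemma}[Closed walks of length four]\label{lem:walks}
\[
\sumnz\bigl((2a-e_u)^2+4\mu(8-b)\bigr)\le\sum_ue_u(7-22i_u).
\]
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of color 0, and let $S$ be that of color 1 minus that of color 2. Computing the trace of $A^2S^2$ in two ways gives
\begin{equation}\label{eq:trace}
\sum_{u,v}\bigl((AS)_{uv}\bigr)^2=\sum_{u,v}(A^2)_{uv}(S^2)_{uv}.
\end{equation}
On the right, a diagonal term is $e_u(72-e_u)$, and the arcs of color 0 contribute nothing.

Let $(u,v)$ have color $l\ne0$, and put $j=3-l$. Then $(A^2)_{uv}=\mu$ and $(AS)_{uv}=\pm(2a+\mu-e_u)$. Exactly $71-e_u-e_v+\mu$ vertices are joined to both $u$ and $v$ in nonzero colors. Those joined in two different nonzero colors are counted by
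\[
2|N_l(u)\cap N_j(v)|=2(d_l(u)-1-a'-b)=70-e_u+S_{uv}\delta_u-2a'-2b
\]
and the same formula for the reverse arc. Hence
\[
(S^2)_{uv}=\mu+2(a+a')+4b-69-S_{uv}(\delta_u+\delta_v).
\]
We insert this in~\eqref{eq:trace}, keep only nonzero arcs on the left, and use reversal to replace $a'$ by $a$ and $\delta_v$ by $\delta_u$. The terms $\mu^2$ and $4a\mu$ cancel, leaving
\begin{equation}\label{eq:walks}
\sumnz\bigl((2a-e_u)^2+4\mu(8-b)\bigr)\le\sum_ue_u(55+i_u)-\sumnz\mu\,(3+2i_u+2S_{uv}\delta_u).
\end{equation}
For fixed $u$, we count the paths $uxv$ of color 0 at their middle vertex. Each such path has $c(uv)\ne0$, so
\[
\sumnz_v\mu=\sum_{x\in N_0(u)}(16-i_x),\qquad
\sumnz_vS_{uv}\,\mu=\sum_{x\in N_0(u)}(AS)_{xu}.
\]
Here $(AS)_{xu}$ is the difference of the sizes of $N_0(x)\cap N_1(u)$ and $N_0(x)\cap N_2(u)$. These sizes are at most 8 and sum to $16-i_x$, so $|(AS)_{xu}|\le i_x$. The right side of~\eqref{eq:walks} is thus at most
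\[
\sum_u\sum_{x\in N_0(u)}\bigl(55+i_u-(3+2i_u)(16-i_x)+2(3-i_u)i_x\bigr)
=\sum_u\sum_{x\in N_0(u)}(7-31i_u+9i_x).
\]
Reversing the arcs of color 0 turns $9i_x$ into $9i_u$, which gives the lemma.
\end{proof}

\begin{lemma}[Triangles]\label{lem:triangles}
$\displaystyle\sumnz\bigl(3(8-a)+2(8-b)\bigr)\ge\sum_u(121+i_u)$.
\end{lemma}
\begin{proof}
In $\sum^*(3a+2b)$, a triangle with colors $111$ or $222$ counts 12, one with colors $110$ or $220$ counts 6, and all others count 0. Give a corner of a triangle the value $4$ if its edges have colors $11$ or $22$, the value $1$ for $01$ or $02$, and the value $-2$ for $12$ or $00$. For every triangle type except the forbidden $000$, the three corner values sum to the count above.

Put $t=d_1(u)+d_2(u)=55+i_u$. The corners at $u$ have total value
\[
4\binom{d_1(u)}2+4\binom{d_2(u)}2+e_ut-2d_1(u)d_2(u)-2\binom{e_u}2
=\frac{t^2+3\delta_u^2}2+(e_u-2)t-e_u(e_u-1).
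\]
There are $t$ nonzero arcs leaving $u$. Subtracting the displayed value from $40t$ gives
\[
121+i_u+\tfrac32\bigl((3-i_u)^2-\delta_u^2\bigr)\ge121+i_u,
\]
and we sum over $u$.
\end{proof}

\subsection{Every vertex falls short}
The two lemmas define our second system of tickets. With $h=8-a$, a vertex $u$ receives and sends
\[
\begin{aligned}
H_0(u)&=\sumnz_v\Bigl(\frac85h-(2h+1-i_u)^2+\Bigl(\frac{16}{15}-4\mu\Bigr)(8-b)\Bigr),\\
w_0(u)&=\frac8{15}(121+i_u)+e_u(22i_u-7),
\end{aligned}
\]
where the sum runs over the nonzero arcs $(u,v)$. Note that $2h+1-i_u=e_u-2a$. Multiplying Lemma~\ref{lem:triangles} by $8/15$ and subtracting Lemma~\ref{lem:walks} gives
\begin{equation}\label{eq:second}
\sum_uH_0(u)\ge\sum_uw_0(u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:344}]
We show that $H_0(u)<w_0(u)$ for all $u$, contrary to~\eqref{eq:second}. For integers $h\ge0$, the quantity $\frac85h-(2h+1-i_u)^2$ is at most $-1$ if $i_u=0$, at most $0$ if $i_u=1$, and at most $2$ if $i_u\in\{2,3\}$.

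If $i_u=0$, then $\mu\ge17-8-8=1$ on each of the 55 nonzero arcs leaving $u$. Every term of $H_0(u)$ is then at most $-1$.

If $i_u\ge1$, we use $d_l(u)\le1+a'+b+16\le25+b$ on an arc of color $l$. With $t=55+i_u\in\{56,57,58\}$, this gives
\[
\sumnz_v(8-b)\le\sum_{l=1}^2d_l(u)\bigl(33-d_l(u)\bigr)\le33t-\frac{t^2}2\le280.
\]
The terms in $8-b$ thus contribute at most $\frac{16}{15}\cdot280=298\frac23$. The remaining terms contribute at most $0$ for $i_u=1$ and at most $2\cdot58$ otherwise. In summary:
\[
\begin{array}{lcccc}
\toprule
i_u&0&1&2&3\\
\midrule
\text{Upper bound on }H_0(u)&-55&298\frac23&414\frac23&414\frac23\\[3pt]
w_0(u)&-54\frac7{15}&305\frac1{15}&620\frac35&892\frac2{15}\\
\bottomrule
\end{array}
\]
In each column, the vertex falls short.
\end{proof}

\section{Bounding the receipts on 206 vertices}\label{sec:receipts}

\subsection{A tensor inequality}
For an arc $(u,v)$ of color $l$ in any three-coloring of $K_n$, let $\delta=d_{l+1}(u)-d_{l-1}(u)$ and $\delta'=d_{l+1}(v)-d_{l-1}(v)$. We put
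\[
z=\frac{d+d'}3-\frac n9-b,\qquad y=z-q-\frac43,\qquad \rho=\alpha+\alpha'-\frac{\delta+\delta'}3.
\]

\begin{lemma}\label{lem:tensor}
$\displaystyle\sum_{(u,v)}z(y^2-\rho^2)\le16n\Bigl(\frac{2n-1}9\Bigr)^3$.
\end{lemma}
\begin{proof}
Let $\phi_{u,i}\in\mathbb R^n$ be the indicator vector of $N_i(u)$ with $1/3$ subtracted from all $n$ entries. For all $u,v$, including $u=v$, put
\[
Z_i(u,v)=\langle\phi_{u,i},\phi_{v,i}\rangle=|N_i(u)\cap N_i(v)|-\frac{d_i(u)+d_i(v)}3+\frac n9.
\]
Then
\begin{equation}\label{eq:tensor}
\sum_{u,v}Z_0(u,v)Z_1(u,v)Z_2(u,v)=\Bigl\|\sum_u\phi_{u,0}\otimes\phi_{u,1}\otimes\phi_{u,2}\Bigr\|^2\ge0.
\end{equation}
For $u=v$, the three factors are positive with sum $(2n-1)/3$, so their product is at most $((2n-1)/9)^3$.

On an arc of color $l$, we have $Z_l=-z$. By~\eqref{eq:partition} and the definitions of $\delta$ and $\delta'$,
\[
p_{++}+p_{--}=\tfrac12(n-d-d'+b+q),\qquad p_{++}-p_{--}=\tfrac12(\delta+\delta'-\alpha-\alpha').
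\]
It follows that
\[
\begin{aligned}
Z_{l+1}+Z_{l-1}&=p_{++}+p_{--}-\tfrac13(2n-2-d-d')+\tfrac29n=-y/2,\\
Z_{l+1}-Z_{l-1}&=p_{++}-p_{--}-\tfrac13(\delta+\delta')=-\rho/2.
\end{aligned}
\]
So the arc contributes $-z(y^2-\rho^2)/16$ to~\eqref{eq:tensor}.
\end{proof}

\subsection{The bound on one arc}
We now assume the hypotheses of Proposition~\ref{prop:receipts}. Thus $n=206$, $\beta=33/2$ and $\eta=103/6$. By~\eqref{eq:known}, Lemma~\ref{lem:supports} applies with $B=17$ and $C=29$.

\begin{lemma}\label{lem:arc}
With $x=(d+d'-122)/3$, every arc satisfies
\[
\Pi-\frac z{192}(y^2-\rho^2)\le25-x.
\]
\end{lemma}
\begin{proof}
The degree bounds give $0\le x\le22/3$. Lemma~\ref{lem:supports} gives $2+\frac32x\le b\le17$ and $q\ge b-3x-32$. Since $z=x+\frac{160}9-b$, we have
\begin{equation}\label{eq:zrange}
0<z\le\frac{142}9-\frac x2<16.
\end{equation}
The two degrees defining $\delta$ are at most 72 and sum to $205-d$. So $|\delta|\le d-61$, and similarly $|\delta'|\le d'-61$. Hence $|\rho|\le|\alpha|+|\alpha'|+x$. As $2+2+(192-4z)/z=192/z$, the Cauchy--Schwarz inequality yields
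\[
\frac z{192}\rho^2\le\frac{\alpha^2}2+\frac{\alpha'^2}2+\frac{z}{192-4z}x^2.
\]
Put $s=\frac{33}2-b$, so that $(b-\beta)(q+\eta)=s(y-z-\frac{95}6)$. It is enough to show that
\[
F=G+\frac z{192-4z}x^2+x\le25,\qquad\text{where}\quad G=sy-\frac{zy^2}{192}-s\Bigl(z+\frac{95}6\Bigr).
\]
By~\eqref{eq:zrange}, the coefficient of $x^2$ is at most $1/8$. Maximizing over $y$ shows that
\begin{equation}\label{eq:G}
G\le\frac{48s^2}z-s\Bigl(z+\frac{95}6\Bigr).
\end{equation}

\emph{Case 1: $b=17$.} Here $s=-1/2$ and $z=x+\frac79\le\frac{73}9$, so the coefficient of $x^2$ is at most $73/1436<1/19$. By~\eqref{eq:G},
\[
F\le\frac{12}z+\frac z2+\frac{95}{12}+\frac{x^2}{19}+x.
\]
The right side is convex in $x$. It is less than $23.8$ at $x=0$ and less than $23.7$ at $x=22/3$.

\emph{Case 2: $b\le16$ and $2s\le z$.} Now $s>0$, and~\eqref{eq:G} gives
\[
G\le s\Bigl(\frac{49}6-z\Bigr)\le s\Bigl(\frac{49}6-2s\Bigr)\le\frac{2401}{288}.
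\]
Thus $F\le\frac{2401}{288}+\frac{121}{18}+\frac{22}3<23$.

\emph{Case 3: $b\le16$ and $2s>z$.} Put $\zeta=z-s=x+\frac{23}{18}$. The lower bound on $q$ gives
\[
y\le z+3x-b+\frac{92}3=2z+2\zeta+\frac{31}3.
\]
From $(y-48)^2\ge0$, we get $y^2/192\ge y/2-12$. Since $s-z/2=z/2-\zeta$ is positive,
\[
G\le\Bigl(\frac z2-\zeta\Bigr)\Bigl(2z+2\zeta+\frac{31}3\Bigr)+12z-(z-\zeta)\Bigl(z+\frac{95}6\Bigr)
=\frac43z+\frac{11}2\zeta-2\zeta^2.
\]
By~\eqref{eq:zrange}, this is at most $\frac{8035}{324}-\frac5{18}x-2x^2$, and $\frac{8035}{324}<24.8$. Therefore
\[
F<24.8+\frac{13}{18}x-\frac{15}8x^2<24.9.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:receipts}]
There are $206\cdot205$ arcs. By Lemma~\ref{lem:tensor}, the average of $z(y^2-\rho^2)$ over them is at most
\[
\frac{16}{205}\Bigl(\frac{137}3\Bigr)^3=\frac{41141648}{5535}<7440=192\cdot\frac{155}4.
\]
Summing Lemma~\ref{lem:arc} over all arcs gives
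\[
\sum_vH(v)\le\sum_{(u,v)}\Bigl(25+\frac{155}4-\frac{d-61}3-\frac{d'-61}3\Bigr).
\]
By~\eqref{eq:count}, the right side equals $\sum_v\overline H(v)$.
\end{proof}

\section{Computations and verification}\label{sec:verification}
The calculations for Theorems~\ref{thm:main} to~\ref{thm:general} all appear above. The only input to them that rests on a computer search is the published bound $R(3,3,4)\le30$, and Theorem~\ref{thm:general} does not use it.

Known colorings provide checks on the identities. In a monochromatic $K_n$, both sides of Lemma~\ref{lem:stars} equal $(n-2)(n-6)/3$ per arc. In the coloring of $K_5$ by two pentagons, every arc has $b=0$, $d=2$, $\alpha^2=1$ and $q=1$, in agreement with Lemmas~\ref{lem:goodman} and~\ref{lem:stars}. For $k=3$, we may take $B=0$ and $C=2$, and the $(3,3,3)$-colorings of $K_{16}$ attain equality in both inequalities of Theorem~\ref{thm:general}.

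The new bounds carry over to larger parameters. The recursion of~\cite{GG} bounds a three-color Ramsey number by one less than the sum of the three numbers obtained by lowering one parameter. We use it with $R(3,3,5)\le57$ (see~\cite{Boza}), $R(4,5)=25$~\cite{MR95} and $R(5,5)\le46$~\cite{AM}. This gives
\[
\begin{aligned}
R(3,4,5)&\le25+57+73-1=154,\\
R(4,4,5)&\le2\cdot154+206-1=513,\\
R(3,5,5)&\le46+2\cdot154-1=353.
\end{aligned}
\]
The first of these improves the bound 157 of~\cite{Boza}. For $k=5$, we may now take $B=352$ and $C=512$, so that $N=4132$. The inequality of Theorem~\ref{thm:general} fails at $n=3896$, since $720^2>4\cdot3896+9\cdot236^2$. Hence $R(5,5,5)\le3896$. The exact values of all these numbers, including $R(4,4,4)$ and $R(3,4,4)$, remain open.

\section{Data and AI assistance}\label{sec:data}
No data or programs accompany this paper. An AI system found the proofs and wrote the text. The arguments have not been checked in a proof assistant.

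\end{document}
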